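# Formation of extremal Reissner–Nordström–(anti-)de Sitter black holes: exact thresholds and smooth collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged scalar field can collapse to an extremal Reissner–Nordström black hole in finite time. We determine the minimum mass for which the underlying characteristic gluing is possible, for every scalar charge $\mathfrak e>0$, scalar mass $\mathfrak m\ge0$, cosmological constant $\Lambda$ and finite order of differentiability. This was previously known only for $\Lambda=0$. For $\Lambda>0$, gluing is possible exactly when the near-horizon Breitenlohner–Freedman bound is violated, and every mass-to-charge ratio allows some extremal black hole to form. For $\Lambda<0$, some extremal black hole can form if and only if $\mathfrak m^2<\mathfrak e^2-\mathfrak e\sqrt{-\Lambda}$. The near-horizon criterion remains exact for small and large anti-de Sitter black holes, but can fail in between. We also show that the collapse can be made $C^\infty$, which is new even for $\Lambda=0$.

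## 1 Introduction

According to the third law of black hole mechanics [1, 2], extremality cannot be attained in finite time. Kehle and Unger [3] disproved this for Einstein–Maxwell theory coupled to a charged scalar field, by gluing a Minkowski or Schwarzschild light cone to an extremal horizon. Their argument needs the final mass $M$ to satisfy $\mathfrak eM\gg1$, and it needs $\mathfrak m/\mathfrak e\ll1$.

Gadioux, Reall and Santos [4] asked how far these restrictions can be relaxed, with or without a cosmological constant. They computed the smallest $\mathfrak eM$ and the largest $\mathfrak m/\mathfrak e$ for several scalar field Ansätze, up to $C^2$ regularity. The answers depended strongly on the Ansatz and on the regularity.

For $\Lambda=0$ the problem has since been solved. Reall [5] had excluded $\mathfrak m\ge\mathfrak e$, Schneider [6] showed that $\mathfrak eM>1/3$ is necessary, and Lee [7] improved the numerics. Lee [9] then proved that $C^k$ gluing is possible if and only if $(\mathfrak e^2-\mathfrak m^2)M^2>1/4$, confirming a conjecture of Hod and Piran [8]. This is the condition for violating the Breitenlohner–Freedman (BF) bound [10] in the near-horizon geometry.

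For $\Lambda\ne0$, the existence proofs we know of require large $\mathfrak eM$ [4, 11]. The obstruction of [12] concerns supersymmetric black holes, so it does not cover Reissner–Nordström–anti-de Sitter (AdS). The constructions of [13] concern uncharged extremal horizons. Our first aim is to find the exact minimum mass for every $\Lambda$. We show that BF violation always suffices for gluing, and that it is necessary when $\Lambda\ge0$, when $\mathfrak m=0$, and for small or large AdS black holes.

Our second question is whether BF violation is always necessary. It is not: we construct gluing solutions for AdS black holes that satisfy the bound strictly.

The last topic is regularity. The scalar field spacetimes obtained from [3, 4, 9] are only finitely differentiable, and Kehle and Unger asked for $C^\infty$ examples [3, §1.2]. Smooth examples are known for Vlasov matter [14] and for dust [15]. We construct them for the scalar field whenever the BF bound is violated.

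Section 2 sets up the gluing problem. Section 3 states and proves the results, and Section 4 compares them with the numerics. Two calculations are placed in appendices.

## 2 Characteristic gluing with a cosmological constant

### 2.1 Equations on the cone

We use the spherically symmetric equations of [4], with metric $-\Omega^2dUdV+r^2d\omega^2$, scalar field $\Phi$ and enclosed charge $Q$. On the cone $U=0$ we set $\Omega=1$ and define
$$w=-4r\,\partial_Ur,\qquad P(r,Q)=1-\Lambda r^2-Q^2/r^2 .$$
With a prime denoting $\partial_V$, the Raychaudhuri equation, Maxwell's equation and the wave equation for $r$ are
$$r''=-r|\Phi'|^2,\qquad Q'=\mathfrak er^2\,\mathrm{Im}(\Phi\overline{\Phi'}),\qquad w'=P-\mathfrak m^2r^2|\Phi|^2. \tag{1}$$
The Hawking mass $m$ is given by
$$h\equiv\frac{wr'}{r}=1-\frac{2m}r-\frac{\Lambda r^2}3 .$$

Where $w$ and $h$ are positive we can use $r$ as the parameter, as in [9]. Then
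$$Q_r=\mathfrak er^2\,\mathrm{Im}(\Phi\overline{\Phi_r}),\qquad (rh)_r=P-\mathfrak m^2r^2|\Phi|^2-r^2h|\Phi_r|^2, \tag{2}$$
and the second equation is equivalent to
$$2m_r=Q^2/r^2+\mathfrak m^2r^2|\Phi|^2+r^2h|\Phi_r|^2 . \tag{3}$$

Conversely, a solution of (2) with $h>0$ gives a solution of (1) with $w>0$, through $r'=C\exp(-\int r|\Phi_r|^2dr)$ and $w=rh/r'$. The constant $C>0$ is a choice of affine scale. Two segments therefore join smoothly at a sphere with $h>0$ if they have the same $(r,h,Q)$ there and $\Phi$ vanishes nearby.

### 2.2 Initial and final spheres

The black hole whose inner and outer horizons coincide at radius $s$ has charge and mass
$$q(s)=s\,\phi(s),\qquad M(s)=s-\tfrac23\Lambda s^3,\qquad \phi(s)\equiv\sqrt{1-\Lambda s^2},$$
where $2\Lambda s^2\le1$. Both increase with $s$, because $dM/ds=\phi\,dq/ds=1-2\Lambda s^2$. Note that $r^2P=q(r)^2-Q^2$.

The final sphere lies on such a horizon, of radius $r_+$. We write
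$$Q_+=q(r_+),\qquad \nu=1-2\Lambda r_+^2\ge0,\qquad \delta=\mathfrak e^2-\mathfrak m^2 .$$
A negative final charge is obtained by conjugating $\Phi$. The value $\nu=0$ corresponds to the triple horizon at $\Lambda M^2=2/9$.

The initial sphere has radius $r_0<r_+$ and charge $Q_0$. We call it *admissible* if it lies in the vacuum (Minkowski, de Sitter or AdS), or in the exterior of a subextremal Reissner–Nordström–((A)dS) black hole. In the second case $P>0$ at the horizon radius $r_h<r_0$, so $|Q_0|<q(r_h)$. In both cases $m\ge0$ and $|Q_0|<Q_+$. Moreover, $h$ stays positive up to $r_+$ if the cone is continued with $\Phi=0$.

### 2.3 Gluing solutions

A *$C^0$ gluing solution* is a solution of (1) on $[0,1]$ with $\Phi\in H^1_0$, $r>0$ and $w>0$, which starts at the initial sphere and ends with $(r,r',Q)=(r_+,0,Q_+)$. The condition $w>0$ excludes antitrapped spheres.

Transverse derivatives are obtained by integrating a hierarchy of ordinary differential equations from the initial sphere. We use the following form of Birkhoff's theorem ([3]; [4, §2.3]). If $\Phi$ is smooth and vanishes near both ends, and $\partial_U^n\Phi(1)=0$ for $1\le n\le k$, then the final sphere is gauge-equivalent to an extremal horizon sphere to order $k$. We then have a *$C^k$ gluing solution*.

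An *odd family* is a family of smooth $C^0$ gluing solutions, with $\Phi$ vanishing near the ends, that depends continuously (in $C^\infty$) on $\alpha\in S^{2k}$. We require $\Phi$ to be odd in $\alpha$ and $r,Q,w$ to be even. The next observation is due to Kehle and Unger [3].

**Lemma 1.** *Every odd family contains a $C^k$ gluing solution.*

*Proof.* The field equations are invariant under $\Phi\to-\Phi$. Hence $\alpha\mapsto(\partial_U\Phi(1),\dots,\partial_U^k\Phi(1))$ is a continuous odd map $S^{2k}\to\mathbb R^{2k}$. It has a zero by the Borsuk–Ulam theorem. ∎

We will also need to adjust the mass at fixed charge.

**Lemma 2.** *Let $h_1>h_2$ solve (2) on $[r_1,r_2]$ with $\Phi=0$ and the same charge, and let $h_2>0$ on $(r_1,r_2)$. Let $\chi\in C_c^\infty(r_1,r_2)$ be real and non-zero. There is a unique $a>0$ for which the solution with $\Phi=a\chi$ that starts on $h_1$ ends on $h_2$. This solution has $h\ge h_2$, and $a$ depends continuously on the data.*

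*Proof.* The charge is constant, and $X=r(h-h_2)$ obeys
$$X_r=-a^2r\chi_r^2X-a^2r^2(h_2\chi_r^2+\mathfrak m^2\chi^2).$$
So $X(r_2)=0$ if and only if
$$X(r_1)=a^2\int_{r_1}^{r_2}r^2(h_2\chi_r^2+\mathfrak m^2\chi^2)\exp\Big(a^2\int_{r_1}^r\tilde r\chi_r^2\,d\tilde r\Big)dr. \tag{4}$$
The right-hand side increases strictly from $0$ to $\infty$ with $a$, which gives existence, uniqueness and continuity. The product of $X$ with the integrating factor decreases to zero, so $X\ge0$. ∎

Below, $\chi_\alpha=\sum_{j=1}^{2k+1}\alpha_j\chi_j$, where the $\chi_j\in C_c^\infty(0,1)$ are fixed non-zero real functions with disjoint supports.

## 3 Analytical results

### 3.1 The threshold

The relevant inequality is
$$\mathfrak e^2Q_+^2>\nu\left(\mathfrak m^2r_+^2+\frac\nu4\right). \tag{5}$$
For $\nu>0$ the near-horizon AdS$_2$ has radius $L=r_+/\sqrt\nu$, and (5) reads
$$\delta L^2+\Lambda\mathfrak e^2L^4>\tfrac14 . \tag{6}$$
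This is the condition for BF violation, familiar from holographic superconductors [16].

**Theorem 1.** *Fix $\mathfrak e>0$, $\mathfrak m\ge0$, $\Lambda$, $r_+$ and an admissible initial sphere.*

*(a) If (5) holds, a $C^k$ gluing solution exists for every $k$.*

*(b) If (5) fails, there is no $C^0$ gluing solution in any of the following cases:*

- *(i) $\Lambda\ge0$;*
- *(ii) $\Lambda<0$, and (5) also fails for every smaller horizon radius;*
- *(iii) $\Lambda r_+^2\le-4$.*

**Corollary.** *If $\Lambda\le0$ and $\mathfrak m^2\ge\mathfrak e^2-\mathfrak e\sqrt{-\Lambda}$, gluing to an extremal horizon is impossible for every mass. In all other cases define $r_*$ by*
$$\frac1{2r_*^2}=\delta+\Lambda+\sqrt{\delta^2+\Lambda\mathfrak e^2}. \tag{7}$$
*For every $k$, the infimum of the masses that admit $C^k$ gluing is then $M(r_*)$, and it is not attained. If $\Lambda\ge0$ or $\mathfrak e^2\ge2\mathfrak m^2-\Lambda$, every extremal black hole with $r_+>r_*$ admits gluing. Otherwise the masses that admit gluing are bounded above.*

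*Proof of the Corollary.* Put $x=r_+^{-2}-2\Lambda\ge0$. Then (5) is $x^2-4\delta x-4\Lambda\mathfrak e^2<0$. This has no solution $x\geq 0$ if $\Lambda\le0$ and $\delta\le\mathfrak e\sqrt{-\Lambda}$, so (i) or (ii) applies.

Otherwise the larger root of the quadratic is simple and positive, and it gives (7). The right-hand side of (7) is positive for $\Lambda<0$ too, because $\mathfrak e^2\ge\delta>\mathfrak e\sqrt{-\Lambda}$ implies $\delta>-\Lambda$. Thus (5) fails for $r_+\le r_*$ and holds just above $r_*$.

For $\Lambda\ge0$ it holds for all $r_+>r_*$. For $\Lambda<0$, write it as
$$(\delta+\Lambda)r_+^2+|\Lambda|(\mathfrak e^2-2\mathfrak m^2+\Lambda)r_+^4>\tfrac14 .$$
If the second coefficient is non-negative, the left-hand side increases with $r_+$. If it is negative, (5) fails for large $r_+$ and (iii) applies. ∎

In particular, for a massless field (5) is necessary and sufficient for every $\Lambda$.

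### 3.2 Construction of gluing solutions

We prove Theorem 1(a) by building an odd family in three stages. Only the last stage, which carries a nearly extremal black hole to extremality, uses (5).

For $\Psi$ compactly supported in $(0,\infty)$, define $W[\Psi]$ by $W(0)=0$ and
$$W'(V)=2\mathfrak eQ_+\int_V^\infty\mathrm{Im}(\Psi\overline{\Psi'})\,d\tilde V-2\nu\int_V^\infty(\tilde V-V)|\Psi'|^2d\tilde V-\mathfrak m^2r_+^2|\Psi(V)|^2. \tag{8}$$

**Lemma 3.** *If (5) holds, there are $\Psi\in C_c^\infty(0,\infty)$ and $\kappa>0$ with $W(V)\ge\kappa\min(V,1)$ for all $V\ge0$.*

The proof is in Appendix A. Replacing $\Psi(V)$ by $\Psi(V/\lambda)$ replaces $W(V)$ by $\lambda W(V/\lambda)$. We can therefore choose $\Psi_1,\dots,\Psi_{2k+1}$ with disjoint supports in $(V_*,1)$, for some $V_*>0$, such that $W[\Psi_j]\ge\kappa V$ on $[0,1]$ with a new $\kappa>0$.

**The last stage.** Take $\Phi=\varepsilon\sum_j\alpha_j\Psi_j$. Solve (1) for $r$ and $Q$ backwards from the final sphere, and for $w$ forwards from $w(0)=0$. Uniformly in $\alpha$ and $V$,
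$$r=r_+-r_+\int_V^1(\tilde V-V)|\Phi'|^2d\tilde V+O(\varepsilon^4),\qquad Q=Q_+-\mathfrak er_+^2\int_V^1\mathrm{Im}(\Phi\overline{\Phi'})\,d\tilde V+O(\varepsilon^4).$$
At $(r_+,Q_+)$ we have $P=0$, $\partial_rP=2\nu/r_+$ and $\partial_QP=-2Q_+/r_+^2$. Since the supports are disjoint,
$$w'=\varepsilon^2\sum_j\alpha_j^2\,W[\Psi_j]'+O(\varepsilon^4).$$
Hence $w\ge\frac12\kappa\varepsilon^2V$ for small $\varepsilon$.

Let $r_\alpha=r(0)$, $\tilde r_\alpha=r(V_*)$ and $Q_\alpha=Q(0)$. These are continuous and even in $\alpha$. On $[0,V_*]$ the scalar field vanishes and $r'>0$. The function $h=h_\alpha(r)$ on this segment is zero at $r_\alpha$ and positive on $(r_\alpha,\tilde r_\alpha]$. Also $P(r_\alpha,Q_\alpha)=w'(0)>0$. We can therefore fix $\varepsilon$ so small that, for all $\alpha$,
$$r_0<r_\alpha<\tilde r_\alpha<r_+,\qquad |Q_0|<Q_\alpha<q(r_\alpha).$$
We keep the part $V\ge V_*$ of this solution. It remains to reach its first sphere.

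**Adding the charge.** By compactness there is $\xi>0$ with $r_\alpha-\xi>r_0$ and $q(r_\alpha-\xi)>Q_\alpha$ for all $\alpha$. Solve (2) on $[r_0,r_\alpha]$ from the initial sphere with
$$\Phi=a\,\chi_\alpha\big((r_\alpha-r)/\xi\big)\,e^{-i\omega r},\qquad \omega>0 .$$
Then $Q_r=\mathfrak e\omega r^2|\Phi|^2$. The condition $Q(r_\alpha)=Q_\alpha$ fixes $a>0$ as a continuous even function of $\alpha$, with $a^2=O(1/\omega)$.

Since $|Q|\le Q_\alpha$, the function $P$ has a positive lower bound on $[r_\alpha-\xi,r_\alpha]$ that is independent of $\omega$ and $\alpha$. For large $\omega$ we therefore have $P-\mathfrak m^2r^2|\Phi|^2>0$ throughout. The linear equation for $rh$ in (2) then keeps $h$ positive.

**Adding the mass.** At $r_\alpha$ the charge is correct and $h>0=h_\alpha$. Apply Lemma 2 on $[r_\alpha,\tilde r_\alpha]$, with $\chi_\alpha$ rescaled to that interval. This joins the solution to the last stage.

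In each stage $\Phi$ is odd in $\alpha$ and all other quantities are even. After rescaling the total affine length to $1$ we have an odd family. Lemma 1 now proves Theorem 1(a). ∎

### 3.3 An obstruction to gluing

We look for a bound
$$Q\le A(r,m)+c(r,m)|\Phi|^2$$
that is preserved along the cone for every scalar field profile. For $\Lambda=0$ our choice will reduce to $Q\le r(1+|\Phi|^2/4)-r\sqrt h$, which is a form of the inequality found by Lee [9].

Let $\mathcal R=\{(r,m):0<r\le r_+,\ m\ge0,\ h\ge0\}$, and let
$$\mathcal D=\partial_r+\frac{A^2}{2r^2}\,\partial_m .$$

**Lemma 4.** *Let $A$ and $c$ be continuous on $\mathcal R$ and $C^1$ where $h>0$, with $A_m,c_m=O(h^{-1/2})$ away from $r=0$. Suppose that $A\ge q(r)$ on $h=0$, with equality at $r_+$. Suppose also that, where $h>0$,*
$$A\ge0,\qquad c>0,\qquad A_m>0,\qquad c_m\ge0,\qquad \mathcal DA\ge0,$$
$$\mathcal Dc+A_m\left(\frac{Ac}{r^2}+\frac{\mathfrak m^2r^2}2\right)\ge\frac{4c^2+\mathfrak e^2r^4}{2r^2hA_m}. \tag{9}$$
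*Then no $C^0$ gluing solution starts from an admissible sphere. The same holds if $c$ is the minimum of two functions of this regularity, each of which satisfies the inequalities wherever it attains the minimum.*

*Proof.* Suppose that a gluing solution exists. The function $r'$ is non-increasing and ends at zero. After its first zero we have $\Phi'=0$, and so $(r,Q,\Phi)=(r_+,Q_+,0)$. Hence (2) holds on $[r_0,r_+)$ with $h>0$, and $(h,Q,\Phi)\to(0,Q_+,0)$ as $r\to r_+$. By (3), $m\ge0$. Moreover,
$$\int\frac{dr}h=\int\frac{r\,dV}w<\infty . \tag{10}$$

Put $\sigma=|\Phi|^2$ and $Z=A+c\sigma-Q$. Since $Q^2=A^2+2A(c\sigma-Z)+(Q-A)^2$, equation (3) becomes
$$m_r=\frac{A^2}{2r^2}+T-\frac{AZ}{r^2},$$
where
$$T=\frac{r^2h}2|\Phi_r|^2+\left(\frac{Ac}{r^2}+\frac{\mathfrak m^2r^2}2\right)\sigma+\frac{(Q-A)^2}{2r^2}\ge0 .$$
With $b=(A_m+c_m\sigma)A/r^2\ge0$, it follows that almost everywhere
$$\frac{dZ}{dr}+bZ=\mathcal DA+\sigma\,\mathcal Dc+(A_m+c_m\sigma)T+c\sigma_r-Q_r .$$
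If $c$ is a minimum, this holds with the derivatives of a function attaining it. By (2),
$$|c\sigma_r-Q_r|\le\sqrt{4c^2+\mathfrak e^2r^4}\,|\Phi||\Phi_r|\le A_m\frac{r^2h}2|\Phi_r|^2+\frac{4c^2+\mathfrak e^2r^4}{2r^2hA_m}\,\sigma .$$
The hypotheses therefore give
$$\frac{dZ}{dr}+bZ\ge A_m\frac{(Q-A)^2}{2r^2}\ge0. \tag{11}$$

By (10), $b$ is integrable up to $r_+$. So $I=\exp(-\int_r^{r_+}b)$ takes values in $(0,1]$, and $IZ$ is non-decreasing and tends to zero at $r_+$.

At a vacuum initial sphere, $Z=A\ge0$. For a black hole initial sphere, continue the cone backwards with $\Phi=0$ to $r_h$, where $Z\ge q(r_h)-Q_0>0$. In either case $IZ$ has a non-negative limit at the inner end, which forces $Z\equiv0$. Then (11) gives $Q=A$, so $c\sigma=0$ and $\Phi\equiv0$. The charge is thus constant, contradicting $|Q_0|<Q_+$. ∎

To choose $A$, define $s(r,m)\in[0,r]$ by
$$m=M(s)-\frac{q(s)^2}{2r}.$$
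Thus $s$ is the horizon radius of the extremal black hole that has Hawking mass $m$ at radius $r$. Write $\phi=\phi(s)$ and
$$y=1-\frac sr,\qquad R=r^2+2rs,\qquad N=\phi^2-\frac{\Lambda R}3 .$$
Direct calculation gives $\partial m/\partial s=(1-2\Lambda s^2)y$ and $h=y^2N$. When (5) fails we have $\nu>0$. So $s$ is well defined on $\mathcal R$, and $s_m=O(h^{-1/2})$.

Take
$$A=q(s),\qquad c=\tfrac12\,r\,G(r,s).$$
Then $\mathcal D$ is the $r$-derivative at fixed $s$, so $\mathcal DA=0$. Also $A_m=1/(\phi y)$, and $A=q(r)$ on $h=0$. Multiplying (9) by $2yN/\phi$, we see that Lemma 4 applies if $G>0$, $G_s\ge0$ and
$$H\equiv\frac N\phi\big[G+(r-s)G_r\big]-G^2+r^2\left(\frac{\mathfrak m^2N}{\phi^2}-\mathfrak e^2\right)\ge0\qquad(0\le s<r\le r_+). \tag{12}$$

*Proof of Theorem 1(b).* In case (i) take $G=\nu/(2\phi)$, which is non-decreasing in $s$. Here $N\ge\nu$, and
$$\frac{\phi^2}N=1+\frac{\Lambda R}{3N}\le1+\frac{\Lambda r_+^2}\nu=\frac{Q_+^2}{\nu r_+^2}.$$
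Therefore
$$\frac{\phi^2H}{Nr^2}=\frac\nu{2r^2}\left(1-\frac\nu{2N}\right)+\mathfrak m^2-\frac{\mathfrak e^2\phi^2}N\ \ge\ \frac\nu{4r_+^2}+\mathfrak m^2-\frac{\mathfrak e^2Q_+^2}{\nu r_+^2}. \tag{13}$$
The right-hand side is non-negative precisely when (5) fails. Cases (ii) and (iii) need different choices, which are given in Appendix B. ∎

**Remark.** In all three cases $A$ and $c$ tend to zero as $r\to0$. On a cone that emanates from a regular centre we then have $IZ\to0$ at the vertex, and the proof of Lemma 4 is unchanged. So Theorem 1(b) also excludes any spherically symmetric collapse whose horizon starts at a regular centre, contains no antitrapped spheres and becomes exactly extremal in finite time. No vacuum region is needed.

### 3.4 Gluing without BF violation

The extra hypotheses for $\Lambda<0$ in Theorem 1(b) cannot simply be dropped.

**Theorem 2.** *Let $-1<\Lambda r_+^2<0$, and fix $\mu=\mathfrak m/\mathfrak e$ in the range*
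$$\frac{1-\Lambda r_+^2}{1-2\Lambda r_+^2}\le\mu^2<\frac{1-\Lambda r_+^2/3}{1-\Lambda r_+^2}. \tag{14}$$
*Then (5) fails for every $\mathfrak e$. Nevertheless, for each $k$ and each AdS sphere with $r_0<r_+$, a $C^k$ gluing solution exists for all sufficiently large $\mathfrak e$.*

The range is non-empty because, with $Y=-\Lambda r_+^2$, we have $(1+Y/3)(1+2Y)-(1+Y)^2=Y(1-Y)/3>0$.

*Proof.* The first inequality in (14) says that $\mathfrak e^2Q_+^2\le\nu\mathfrak m^2r_+^2$, so (5) fails. For the construction we use units $r_+=1$ and make the scalar field imitate a thin shell of charged dust.

Choose a real $g\in C_c^\infty(1-2\xi,1-\xi)$ with $\int g^2=Q_+$, and set $\bar Q(r)=\int_0^rg^2$. Starting from AdS at $r=1-2\xi$, solve
$$(r\bar h)_r=P(r,\bar Q)-2\mu\sqrt{\bar h}\,g^2 .$$
The function $X=\sqrt{r\bar h}$ obeys $X_r=P/(2X)-\mu g^2/\sqrt r$. As long as $X$ stays above a fixed positive number, this gives
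$$X\ge\sqrt{1-\Lambda/3}-\mu Q_+-O(\xi).$$
The leading term is positive by (14). By continuity we can fix a small $\xi$ such that $1-2\xi>r_0$ and $\bar h>0$ on $[1-2\xi,1]$.

Let $\theta_r=\mu/\sqrt{\bar h}$ and $f=\sqrt2\sum_{j=1}^{2k+1}\alpha_j\cos(j\sqrt{\mathfrak e}\,r)$, and take
$$\Phi=\frac{a\,g\,f}{\mathfrak e\,r\sqrt{\theta_r}}\;e^{-i\mathfrak e\theta}.$$
Then
$$Q_r=a^2g^2f^2,\qquad \mathfrak m^2r^2|\Phi|^2=\mu\sqrt{\bar h}\,a^2g^2f^2,\qquad r^2|\Phi_r|^2=\frac{\mu}{\sqrt{\bar h}}\,a^2g^2f^2+O(a^2/\mathfrak e).$$
Fix $a(\alpha)>0$ by requiring the total charge to be $Q_+$.

As $\mathfrak e\to\infty$, the function $f^2$ is bounded and tends weakly to $1$, uniformly in $\alpha$. Thus $a\to1$ and $Q\to\bar Q$ uniformly. Solving (2) with an integrating factor shows that $h$ converges uniformly to the solution of
$$(rh)_r=P(r,\bar Q)-\mu g^2\big(\sqrt{\bar h}+h/\sqrt{\bar h}\big),$$
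which is $\bar h$. So for large $\mathfrak e$, on $[1-\xi,1]$ we have $\Phi=0$, $Q=Q_+$ and $h\ge h_{\min}>0$ for all $\alpha$.

Finally, solve (1) backwards from the horizon with $\Phi=\varepsilon\chi_\alpha(V)$ and $w(1)=1$. For small $\varepsilon$ this segment has $Q=Q_+$, $w>0$ and $r>1-\xi$. It begins with an interval on which $\Phi=0$ and $0<h=O(\varepsilon^2)<h_{\min}$. Lemma 2, applied on that interval with a rescaled $\chi_\alpha$, joins the two segments. The result is an odd family, and Lemma 1 applies. ∎

### 3.5 Smooth gravitational collapse

**Theorem 3.** *Suppose that (5) holds and $\nu>0$. There is a $C^\infty$ spherically symmetric solution with a regular centre in which the region $U\le0$, $V\ge1$ is exactly part of the extremal exterior of horizon radius $r_+$, with future horizon $U=0$. The solution contains a spacelike slice that runs from the centre into this exact region, lies in $U<0$, and contains no trapped or antitrapped spheres.*

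The slice can be completed within the exact region as in [4, §2.1]. For $\Lambda=0$ this gives smooth asymptotically flat data on $\mathbb R^3$.

We use two standard results. Smooth characteristic data have a smooth development in a strip along the whole cone [17, 3]. Smooth Cauchy data that are close to those of a given solution, in a fixed finite norm, have a smooth development close to that solution on any given compact part of its domain of dependence (Cauchy stability and propagation of regularity [18]). The idea is to absorb the unmatched high derivatives into small Cauchy data.

*Proof.* Fix $r_0<r_+$, and fix $k$ so large that closeness in $C^{k-1}$ suffices for Cauchy stability. By Section 3.2 there is a $C^k$ gluing solution with smooth profile that starts from the Schwarzschild–((A)dS) sphere of radius $r_0$ and small mass $m_0>0$.

*The outer region.* Solve towards the past from this cone and from exact extremal data on $V=1$. This gives a smooth solution on a strip $\mathcal N=\{-u<U\le0,\ 0\le V\le1\}$. Since $\Phi$ vanishes on the cone near $V=1$, uniqueness shows that the solution is exactly extremal near $V=1$. We attach the exact region $V\ge1$. At the sphere $(0,0)$, all derivatives of $\Phi$ of order at most $k$ vanish.

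*The interior data.* Consider the spacelike slice in $\mathcal N$ that leaves $(0,0)$ in the direction $\nabla r$. Its metric is $dr^2/h+r^2d\omega^2$, and its angular extrinsic curvature vanishes. Let $n$ be its unit normal, put $\Pi=h^{-1/2}D_n\Phi$, and gauge away the radial component of the Maxwell potential. The Gauss and Hamiltonian constraints are
$$Q_r=\mathfrak er^2\,\mathrm{Im}(\Phi\overline\Pi),\qquad 2m_r=\frac{Q^2}{r^2}+\mathfrak m^2r^2|\Phi|^2+r^2h\big(|\Phi_r|^2+|\Pi|^2\big). \tag{15}$$
The momentum constraint gives the radial extrinsic curvature algebraically, as a multiple of $r\sqrt h\,\mathrm{Re}(\Phi_r\overline\Pi)$. Thus $\Phi$ and $\Pi$ are free data.

Extend $(\Phi,\Pi)$ smoothly to $r<r_0$. Multiply them by a cut-off that equals $1$ for $|r-r_0|\le\xi$ and $0$ for $|r-r_0|\ge2\xi$. Both functions are $O(|r-r_0|^k)$, so the result tends to zero in $C^{k-1}$ as $\xi\to0$ at fixed $m_0$.

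Solve (15) in both directions from $(m,Q)=(m_0,0)$ at $r_0$. At $r_0-2\xi$ we have $(m,Q)=(m_0,0)+o(1)$. Now add two pulses, using fixed real bump functions $\chi$ and $\tilde\chi$.

1. In $(r_0/2,3r_0/4)$ take $\Phi=a\chi$ and $\Pi=\pm ia\chi$. Choose the sign and $a=o(1)$ so that $Q=0$ for $r\le r_0/2$. Then $m(r_0/2)=m_0+o(1)>0$.
2. In $(r_0/4,r_0/2)$ take $\Phi=\tilde a\tilde\chi$ and $\Pi=0$. Here (15) coincides with the equation of Lemma 2, so we can choose $\tilde a$ such that $m=0$ for $r\le r_0/4$. By (4), $\tilde a^2=O(m_0)$.

We obtain smooth data on the ball $r\le r_+$ that are exactly vacuum near the centre and agree with $\mathcal N$ on $r_0\le r\le r_0+\xi$. Taking first $m_0$ and then $\xi$ small makes them arbitrarily close in $C^{k-1}$ to a static slice of the vacuum.

*The spacetime.* Apply Cauchy stability on the vacuum domain of dependence of the ball of radius $(r_0+r_+)/2$. The resulting smooth solution contains the whole causal diamond of the ball $r\le r_0+\xi$, including its vertices at the centre. It has $\partial_Ur<0$ there, because it is close to the vacuum.

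By uniqueness, this solution agrees with $\mathcal N$ on the domain of dependence of the annulus $r_0\le r\le r_0+\xi$, which is a rectangle $[U_1,0]\times[0,V_1]$. The two solutions therefore combine into a smooth solution on $U_1<U\le0$ that extends from the centre to the exact region.

Take a spacelike slice that leaves the centre just below $U=0$ and stays close to $U=0$ until $V=1$. On it $\partial_Ur<0$ by continuity. For small $U<0$ we have $\partial_Vr>0$ at $V=1$, and Raychaudhuri's equation gives the same sign at all earlier $V$. So the slice has the required properties. ∎

## 4 Discussion

The dependence on the Ansatz and on $k$ found in [4] disappears from the minimum mass once all profiles are allowed. For every $\Lambda$ the minimum is given by (7). Table 1 compares the exact bounds with the best values reported in [4].

| Quantity | Background | Numerics of [4] | Exact value, every $k$ |
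|---|---|---|---|
| $\inf\mathfrak eM$, $\mathfrak m=0$ | $\Lambda=0$ | 9.27, 78.5, 4417 | $1/2$ (Lee [9]) |
| $\inf\mathfrak eM$, $\mathfrak m=0$ | $\Lambda M^2=2/9$ | 4.37, 37.2, 2076 | $0$ |
| $\inf\mathfrak eM$, $\mathfrak m=0$ | any $\Lambda$ | | $\nu M/(2Q_+)$ |
| $\sup\mathfrak m/\mathfrak e$ | $\Lambda M^2=2/9$ | 0.3797 ($C^0$) | $\infty$ |
| $\sup\mathfrak m/\mathfrak e$ | $0\le\Lambda r_+^2<\frac12$ or $\Lambda r_+^2\le-4$ | | $\sqrt{(1-\Lambda r_+^2)/\nu}$ |

**Table 1.** Bounds for gluing to extremality. Triples refer to $C^0$, $C^1$ and $C^2$ gluing.

The sign of $\Lambda$ has a qualitative effect. The obstruction for $\mathfrak m\ge\mathfrak e$ in [5] does not survive any positive $\Lambda$: every charged scalar field can form an extremal black hole sufficiently close to the triple horizon. For negative $\Lambda$ the obstruction extends, in spherical symmetry, to the larger range $\mathfrak m^2\ge\mathfrak e^2-\mathfrak e\sqrt{-\Lambda}$. In particular, a massless field with $\mathfrak e^2\le-\Lambda$ cannot form an extremal black hole of any size.

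One range of parameters is not completely classified. It has
$$-4<\Lambda r_+^2<0,\qquad \mathfrak m^2+\mathfrak e\sqrt{-\Lambda}<\mathfrak e^2<2\mathfrak m^2-\Lambda,$$
with $r_+$ at or above the upper end of the interval on which (5) holds. This range does not affect the minimum mass. Theorem 2 shows that the BF criterion does not give the answer there.

Theorem 3 produces a smooth spacetime, but it does not glue two exact solutions to infinite order along one cone, since the early part of the horizon need not be exactly vacuum. We do not know whether that stronger form of gluing is possible. It would also be interesting to know whether the AdS obstruction persists without spherical symmetry.

## Appendix A: Proof of Lemma 3

We use a truncated power law, as in the usual proof that Hardy's inequality is sharp. By (5) there is $\beta\ge1/2$ with
$$\gamma\equiv2\beta(\mathfrak eQ_+-\nu\beta)>0,\qquad \eta\equiv2\mathfrak eQ_+\beta-\nu(\beta^2+\tfrac14)-\mathfrak m^2r_+^2>0 .$$
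If $\nu>0$, take $\beta$ slightly below $\mathfrak eQ_+/\nu$, which exceeds $1/2$. If $\nu=0$, take $\beta$ large.

For $\Psi^{(0)}=\min(1,V^{-1/2})\,V^{-i\beta}$, the integrals in (8) give
$$W_0'=\begin{cases}\eta+\gamma\log(1/V)+\nu(\beta^2-\tfrac14)(1-V),&V\le1,\\ \eta/V,&V\ge1.\end{cases}$$
Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Below, $C$ is independent of the cut-off scales $V_\pm$.

First set $\Psi^{(1)}=\zeta(V/V_-)\Psi^{(0)}$ with $V_-<1$. Then $W_1'=W_0'$ for $V\ge V_-$. On $[0,V_-]$ we have $|\Psi^{(1)}|\le1$ and $|\Psi^{(1)\prime}|\le C/V_-$. Also $\int_{V_-}^\infty|\Psi^{(1)\prime}|^2\le C/V_-$. Hence $|W_1'(V)-W_1'(V_-)|\le C$ for $V\le V_-$.

Fix $V_-$ with $\gamma\log(1/V_-)>C$. Then $W_1\ge\eta V$ for $V\le1$, and $W_1\ge\eta(1+\log V)$ for $V\ge1$.

Next set $\Psi^{(2)}=(1-\zeta(V/V_+))\Psi^{(1)}$ with $V_+>2$. The two profiles differ only for $V\ge V_+/2$, where both satisfy $|\Psi|\le V^{-1/2}$ and $|\Psi'|\le CV^{-3/2}$. So $|W_2'-W_1'|\le C/V_+$ everywhere. Since $(1+\log V)/V$ decreases for $V\ge1$,
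$$W_2(V)\ge\frac{V}{V_+}\big[\eta(1+\log V_+)-C\big]\qquad(0\le V\le V_+).$$
The bracket is positive for large $V_+$, and $W_2$ is constant beyond $V_+$.

Finally, for profiles supported in a fixed compact set, $W'$ depends continuously in the supremum norm on $\Psi\in H^1$, and it vanishes to the right of that set. A sufficiently fine mollification of $\Psi^{(2)}$ therefore proves the lemma. ∎

## Appendix B: The obstruction for negative cosmological constant

### B.1 Case (ii)

Use units with $\Lambda=-3$, so that $\phi^2=1+3s^2$ and $N=\phi^2+R$. Denote the values at $s=r$ by $\hat\phi^2=1+3r^2$ and $\hat N=1+6r^2$, and put $t=r^2/\hat N$. By (6), the hypothesis is that $4\delta t\le1+12\mathfrak e^2t^2$ for $0<t\le L^2$. Define
$$t_0=\min\Big(L^2,\frac1{\sqrt{12}\,\mathfrak e}\Big),\qquad \epsilon=12\mathfrak e^2t_0^2\le1,\qquad \tau=\frac t{t_0}.$$
Either $\epsilon=1$, or $\tau\le1$ for all $r\le r_+$. Thus
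$$4\delta t_0\le1+\epsilon,\qquad(1-\epsilon)(1-\tau)\ge0. \tag{16}$$

Take
$$G=\min(G_1,G_2),\qquad G_1=\frac R{6t_0\phi},\qquad G_2=\frac{r^2}{2t_0\hat\phi}.$$
The two functions agree at $s=r$, and $\partial_sG_1$ has the sign of $2-3rs$. If $\partial_sG_1<0$ at some $s<r$, then $G_1$ decreases on $[s,r]$, so $G_1>G_2$ at $s$. Hence $G_s\ge0$. It remains to verify (12).

**Where $G_1\le G_2$.** Here $R/\phi\le3r^2/\hat\phi$. Together with $R\le3r^2$, this gives
$$\frac N{R^2}=\frac{\phi^2}{R^2}+\frac1R\ge\frac{\hat N}{9r^4},\qquad\text{that is,}\qquad R^2\le9Nr^2t .$$
We also have
$$\phi\big[G_1+(r-s)\partial_rG_1\big]=\frac{3r^2+2s(r-s)}{6t_0}\ge\frac{r^2}{2t_0},$$
$$r^2(\mathfrak m^2N-\mathfrak e^2\phi^2)=\mathfrak e^2r^2R-\delta Nr^2\ge\frac{\epsilon R^2}{36t_0^2}-\delta Nr^2 .$$
Using (16), we find
$$\phi^2H\ge Nr^2\Big(\frac1{2t_0}-\delta\Big)-\frac{(1-\epsilon)R^2}{36t_0^2}\ge\frac{Nr^2}{4t_0}(1-\epsilon)(1-\tau)\ge0 .$$

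**Where $G_2\le G_1$.** Now $R/\phi\ge3r^2/\hat\phi$. Since $\phi\le\hat\phi$, this gives $N/\phi^2\ge\hat N/\hat\phi^2$. The Cauchy–Schwarz inequality gives $\phi\hat\phi\ge1+3rs$, so
$$\frac N\phi=\phi+\frac R\phi\ge\frac{\hat N-3r^2y}{\hat\phi}\ge\Big(1-\frac y2\Big)\frac{\hat N}{\hat\phi}.$$
Also $r\,\partial_rG_2\ge G_2$, so $G_2+(r-s)\partial_rG_2\ge(1+y)G_2$. Since $(1-y/2)(1+y)\ge1$ on $[0,1]$,
$$\hat\phi^2H\ge\frac{\hat Nr^2}{2t_0}-\frac{r^4}{4t_0^2}+3\mathfrak e^2r^4-\delta\hat Nr^2\ge\frac{\hat Nr^2}{4t_0}(1-\epsilon)(1-\tau)\ge0 .$$
Lemma 4 now proves case (ii). ∎

### B.2 Case (iii)

Put $Y=-\Lambda r_+^2\ge4$ and $z=-\Lambda r^2\le Y$. Define
$$B^2=\frac{Q_+^2}{\nu r_+^2}=\frac{1+Y}{1+2Y}\in\Big(\frac12,\frac59\Big],\qquad p=\frac{r(2+Y+z)}{2\sqrt{1+Y}},\qquad d=\frac{r(Y-z)}{2\sqrt{1+Y}} .$$
These satisfy $p^2-q(r)^2=d^2$ and $p-B^2rp_r=(3B^2-1)d$. We apply Lemma 4 with
$$A=p-u,\qquad u=\frac{r\sqrt h}B,\qquad c=\frac{Q_+r^2}{4B^2r_+^2}.$$
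Then $A_m=r/(B^2u)>0$ and $c_m=0$. On $h=0$ we have $A=p\ge q(r)$, with equality at $r_+$.

Since $m\ge0$ implies $h\le1+z/3$, the inequality $A\ge0$ follows from
$$(2+Y+z)^2-4(1+2Y)(1+z/3)=z^2+(Y-4)(Y-2z/3)\ge0 .$$

Differentiating $B^2u^2=r^2-2mr-\Lambda r^4/3$ gives $2B^2ru\,\mathcal Du=B^2u^2+q(r)^2-A^2$. Hence
$$\begin{aligned}2B^2ru\,\mathcal DA&=(1-B^2)u^2-2(3B^2-1)ud+d^2\\&=\big[d-(3B^2-1)u\big]^2+B^2(5-9B^2)u^2\ge0 .\end{aligned}$$

Finally, (9) multiplied by $2B^2ru$ reads
$$2(2B^2-1)uc+\big[2pc-4B^2c^2+(\mathfrak m^2-\mathfrak e^2B^2)r^4\big]\ge0 .$$
The first term is non-negative. Since $p/r^2\ge q(r)/r^2\ge Q_+/r_+^2$, the bracket is at least $r^4$ times the right-hand side of (13). That is non-negative because (5) fails, which proves case (iii). ∎

## References

1. J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. **31** (1973) 161.
2. W. Israel, Phys. Rev. Lett. **57** (1986) 397.
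3. C. Kehle and R. Unger, *Gravitational collapse to extremal black holes and the third law of black hole thermodynamics*, arXiv:2211.15742.
4. M. Gadioux, H. S. Reall and J. E. Santos, *Formation of extremal Reissner-Nordström black holes: insights from numerics*, arXiv:2512.10008.
5. H. S. Reall, *A third law of black hole mechanics for supersymmetric black holes and a quasi-local mass-charge inequality*, arXiv:2410.11956.
6. B. Schneider, *Scalar charge bounds for extremal black hole formation*, arXiv:2608.23355.
7. J. Lee, *Flexible numerical characteristic gluing to extremal Reissner-Nordström black holes*, arXiv:2609.22518.
8. S. Hod and T. Piran, *The third law of black hole thermodynamics and the mass-to-charge ratio of scalar fields*, arXiv:2609.30170.
9. J. Lee, *A sharp threshold for extremal characteristic gluing*, arXiv:2612.41294.
10. P. Breitenlohner and D. Z. Freedman, Ann. Phys. **144** (1982) 249.
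11. Marin (2024), as cited in Appendix B of [4].
12. A. M. McSharry and H. S. Reall, *Supersymmetric black holes and the third law of black hole mechanics* (2025).
13. M. Tapia del Moral, *Gravitational collapse to extremal black holes with $\Lambda>0$: counterexamples to the third law without charge*, arXiv:2611.34542.
14. C. Kehle and R. Unger, *Extremal black hole formation as a critical phenomenon*, arXiv:2402.10190.
15. C. Kehle and L. Melo de Oliveira, *Sharpness of the local mass-charge inequality for extremal black hole formation*, arXiv:2612.47328.
16. F. Denef and S. A. Hartnoll, *Landscape of superconducting membranes*, Phys. Rev. D **79** (2009) 126008.
17. J. Luk, *On the local existence for the characteristic initial value problem in general relativity*, Int. Math. Res. Not. (2012) 4625.
18. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press (1973), Chapter 7.
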